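\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Born-Infeld reaction-diffusion equation in $\R^n$:\\
instantaneous regularization, sharp propagation\\ and the sandpile limit for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for $u_t=\eps\dv(\nabla u/\sqrt{1-|\nabla u|^2})+f(u)$ in any space dimension. We prove that every $1$-Lipschitz datum with values in $[0,1]$ generates a global solution which is classical and strictly spacelike at all positive times, with an explicit bound on the flux that survives as $\eps\to0^+$. In this limit the diffusion does not disappear: the solutions converge to those of the Monge-Kantorovich sandpile model with source $f(u)$. For monostable, combustion and bistable reactions, we show that the critical speed of the traveling fronts is the spreading speed, for every $\eps\geq0$. Our main result concerns nondegenerate reactions in the pushed regime, which contains all small $\eps$. Every invading solution with compactly supported datum converges to the critical front, with an explicit logarithmic delay and a shift depending on the direction, and \emph{the convergence is uniform down to $\eps=0$}. Hence the singular limit holds uniformly for all times, up to a change of clock. For the Fisher reaction, the limit solution fills a ball of radius $\frac3{16}t-\frac{n-1}{16}\log t+O(1)$.
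\end{abstract}

\section{Introduction}

This paper deals with the evolution problem
\begin{equation}\label{BI}
u_t=\eps\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+f(u),\qquad u(\cdot,0)=\varphi,\qquad x\in\R^n,\ t>0,
\end{equation}
where $\eps>0$, $n\geq1$ and $f(0)=f(1)=0$. The second-order operator comes from Born-Infeld electrostatics, and it is also the mean curvature of the graph of $u$ in Minkowski space. A general value of the maximal field strength is reduced to $1$ by a dilation of $x$. The operator is singular at $|\nabla u|=1$, and a central issue in the stationary theory is whether solutions can reach this threshold; see \cite{BS,BIMM,DM}.

\smallbreak
For \eqref{BI}, the theory of propagation has concerned traveling fronts $u=V(ct-x\cdot e)$, which solve an ordinary differential equation. Their critical speed $c_\eps$ and critical profile $V_\eps$ were studied by Coelho and Sanchez \cite{CS} and by Garrione \cite{Gar}. The latter discovered that $c_\eps$ stays away from $0$ as $\eps\to0^+$. For monostable and combustion reactions with a single maximum, he computed the limit speed $c_0$, and showed that $V_\eps$ tends to a ramp of slope $1$ followed by a solution of $c_0V'=f(V)$.

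\smallbreak
The interest of $c_\eps$ rests on the analogy with linear diffusion, where the critical speed governs the solutions with localized data \cite{AW}. Three questions have to be answered to justify this analogy. Does \eqref{BI} have global classical solutions? Which equation remains as $\eps\to0^+$, given that $u_t=f(u)$ cannot enlarge the support of $u$? Do the fronts of \cite{Gar} describe the solutions for large times, also in this limit? We are not aware of earlier answers, and we give them here in every dimension.

\smallbreak
We write \eqref{BI} in terms of the flux $Z$:
\begin{equation}\label{sys}
u_t=\dv Z+f(u),\qquad Z=\sqrt{|Z|^2+\eps^2}\;\nabla u,\qquad|\nabla u|\leq1 .
\end{equation}
This system still makes sense for $\eps=0$. With $m=|Z|$, it becomes
\begin{equation}\label{sand}
u_t=\dv(m\nabla u)+f(u),\qquad|\nabla u|\leq1,\qquad m\geq0,\qquad m(1-|\nabla u|)=0 .
\end{equation}
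This is the sandpile model of Aronsson, Evans and Wu \cite{AEW} and Prigozhin \cite{Pri}, with a source which depends on the height of the pile. (For links between Born-Infeld operators and gradient constraints in the stationary case, see \cite{ACPR}.) Our results are the following.
\begin{itemize}
\item Every $1$-Lipschitz datum $\varphi:\R^n\to[0,1]$ generates a unique solution $u_\eps$ of \eqref{sys}. For $\eps>0$ the light segments of the datum disappear at once, and $u_\eps$ is classical for $t>0$. As $\eps\to0^+$, $u_\eps$ converges to the solution $u_0$ of \eqref{sand} (Theorem \ref{cauchy}).
\item For the three classical types of reaction and every $\eps\geq0$, invading solutions with compactly supported data spread at speed $c_\eps$ (Theorem \ref{spread}).
\item Under a nondegeneracy condition on $f$, and as long as $c_\eps^2>4\eps f'(0)$, such solutions satisfy
\begin{equation}\label{intro}
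u_\eps(x,t)=V_\eps\Big(c_\eps t-(n-1)\frac{D_\eps}{c_\eps}\log t+s_\eps\big(\tfrac{x}{|x|}\big)-|x|\Big)+o(1)\qquad(t\to+\infty),
\end{equation}
uniformly in $x$ and \textbf{locally uniformly in $\eps$, including $\eps=0$} (Theorem \ref{main}). All the quantities on the right are continuous in $\eps$. The effective diffusivity $D_\eps$ is explicit, and $D_0>0$.
\end{itemize}
The third item is the main result. It says that the limits $t\to+\infty$ and $\eps\to0^+$ commute, and that the effect of curvature, like the speed, persists when the diffusion coefficient vanishes. Table \ref{tab} illustrates this.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
diffusion & limit equation & speed & coefficient of $-\log t$\\ \hline
$\eps\Delta u$ \ (see \cite{RRR}) & $u_t=f(u)$ & $2\sqrt\eps\to0$ & $(n+2)\sqrt\eps/2\to0$\\ \hline
Born-Infeld & \eqref{sand} & $c_\eps\to3/16$ & $(n-1)D_\eps/c_\eps\to(n-1)/16$\\ \hline
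\end{tabular}
\caption{Propagation for $f(u)=u(1-u)$ as $\eps\to0^+$}\label{tab}
\end{table}

For a fixed semilinear equation, expansions like \eqref{intro} are due to Fife and McLeod \cite{FM} and Rothe \cite{Rot} in one dimension, to Uchiyama \cite{Uch} for radial solutions, and to Roquejoffre, Rossi and Roussier-Michon \cite{RRR,RR} for nonradial ones. Du, G\'arriz and Quir\'os \cite{DGQ} treated doubly nonlinear slow diffusion, with convergence for radial solutions and the position up to $O(1)$ in general. These results do not cover \eqref{sys}. Its ellipticity coefficients tend to $0$ in one part of the front and to $+\infty$ in another, and \eqref{sand} has no strong maximum principle.

\smallbreak
Our method is to regard the flux as a function of the level $v=u$. The gradient estimate has the form introduced by Modica \cite{Mod}, and we prove it with the two-point technique of \cite{IL,AC,AX}. We also use the decaying perturbations of \cite{FM}, fronts with a frozen curvature term as in \cite{DGQ}, and the reflection argument of Jones \cite{Jon}. Uniformity in $\eps$ comes from three further ingredients: an expansion of the speed with respect to curvature (Lemma \ref{dep}), barriers obtained by perturbing the flux (Lemma \ref{pert}), and a monotonicity formula which replaces the strong maximum principle (Lemma \ref{omega}).

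\section{The Cauchy problem and its singular limit}\label{s2}

Throughout the paper we assume that
\begin{center}
(H)\quad $f$ is Lipschitz continuous on $[0,1]$, with constant $L>0$, and $f(0)=f(1)=0$.
\end{center}
We set $f(v)=0$ for $v<0$ and $f(v)=-L(v-1)$ for $v>1$. We denote by $\mathcal K$ the set of $1$-Lipschitz functions $\R^n\to[0,1]$, which is compact for locally uniform convergence. For $J>0$ we put
$$
S(J)=\sqrt{J^2+\eps^2},\qquad Q(J)=S(J)/J ,
$$
so that a flux of modulus $J$ corresponds to the slope $1/Q(J)$. We will often use that
\begin{equation}\label{Q}
\max\Big\{1,\frac\eps J\Big\}\leq Q\leq1+\frac\eps J,\qquad0\leq-Q'=\frac{\eps^2}{J^2S}\leq\frac\eps{J^2},\qquad0<S'\leq1 .
\end{equation}

\begin{definition}
Let $\eps\geq0$. A \emph{subsolution} of \eqref{sys} for $t\geq t_0$ is a bounded continuous function $u$, $1$-Lipschitz in $x$, for which there is a field $Z$ such that $t\mapsto\|Z(\cdot,t)\|_\infty$ is integrable on bounded intervals, $Z=\sqrt{|Z|^2+\eps^2}\,\nabla u$ a.e., and $u_t\leq\dv Z+f(u)$ in distributions. \emph{Supersolutions} and \emph{solutions} are defined with $\geq$ and $=$.
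\end{definition}

\begin{theorem}\label{cauchy}
Let $\eps\geq0$ and $\varphi\in\mathcal K$.
\begin{enumerate}
\item There is a unique solution $u_\eps$ of \eqref{sys} for $t\geq0$ with datum $\varphi$. It takes values in $[0,1]$ and has a flux satisfying
\begin{equation}\label{flux}
|Z(x,t)|\leq(n+1)\Big(\eps+6L+(\eps^2/t)^{1/3}\Big).
\end{equation}
\item If $\eps>0$, then $\sup_x|\nabla u_\eps(x,t)|<1$ for every $t>0$, and $u_\eps$ is a classical solution of \eqref{BI} for $t>0$.
\item The solution depends continuously on $(\eps,\varphi)$ for locally uniform convergence. If $\eps,\eps'\in[0,\bar\eps]$ and $\eta=|\eps-\eps'|\in(0,e^{-2})$, then
$$
\sup_{\R^n\times[0,T]}|u_\eps-u_{\eps'}|\leq C(n,L,T,\bar\eps)\sqrt{\eta|\log\eta|}.
$$
\end{enumerate}
\end{theorem}

The proof needs two comparison principles, one for the solution and one for its flux.

\begin{lemma}\label{comp}
Let $u$ be a subsolution with parameter $\eps$ and flux $Z$, and $w$ a supersolution with parameter $\eps'$ and flux $Z'$, with $u\leq w$ at $t=0$. Put $\eta=|\eps-\eps'|$ and $B(t)=\|(Z-Z')(\cdot,t)\|_\infty$. If $\eta=0$, then $u\leq w$. If $0<\eta<e^{-2}$, then
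$$
u-w\leq C(n)e^{Lt}\Big(\sqrt{t\eta|\log\eta|}+\eta+\eta\int_0^tB\Big).
$$
For $\eta=0$ the comparison also holds in an open set $\mathcal O\subset\R^n\times(0,T)$, if the differential inequalities hold in $\mathcal O$ and $u\leq w$ on $\partial\mathcal O\cap\{t<T\}$.
\end{lemma}

\begin{proof}
The vector $\nabla u$ is a subgradient at $Z$ of the convex function $\sqrt{|\cdot|^2+\eps^2}$, and similarly for $w$. The difference of these two convex functions has oscillation at most $\eta$. Adding the subgradient inequalities, we get
$$
(Z-Z')\cdot(\nabla u-\nabla w)\geq-\eta .
$$
Let $h=(u-w)_+$, let $\zeta$ be the probability density proportional to $e^{-\kappa|x-x_0|}$, and let $N(t)=(\int h^p\zeta\,dx)^{1/p}$, $p>2$. We test with $h^{p-1}\zeta$. This is justified by mollification, because $\nabla(u-w)$ is bounded and the fluxes are integrable against $\zeta$. By H\"older's inequality,
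$$
\tfrac1p(N^p)'\leq p\eta N^{p-2}+\kappa BN^{p-1}+LN^p,\qquad\text{so that}\qquad N(t)\leq e^{Lt}\Big(\sqrt{2p\eta t}+\kappa\int_0^tB\Big).
$$
If $\eta=0$, let $p\to\infty$ and then $\kappa\to0$. If $\eta>0$, take $p=|\log\eta|$ and $\kappa=\eta$. When $h(x_0,t)\geq\eta$, we have $h\geq h(x_0,t)/2$ on $B_{\eta/4}(x_0)$, a set of $\zeta$-measure at least $\eta^{2n}/C(n)$. Hence $h(x_0,t)\leq C(n)N(t)$. For the last assertion use $h=(u-w-\tau)_+\mathbf 1_{\mathcal O}$, which adds $L\tau$ to $\kappa B$, and let $\tau\to0^+$.
\end{proof}

\begin{lemma}\label{twop}
Let $\eps>0$, and let $u:\R^n\times[t_0,t_1]\to[0,1]$ be a classical solution of \eqref{BI}, periodic in $x$. Let $J=J(v,t)>0$ be of class $C^1$ on $[0,1]\times[t_0,t_1]$. Assume that, for every $t$,
$$
b(v,t)=J_v+f(v)Q(J)+\int_0^v\Big(\partial_tQ(J)+\frac{(n-1)J_v^2}{4J}\Big)ds
$$
is strictly decreasing in $v$. If $|Z|\leq J(u,t)$ at $t=t_0$, then the same holds for $t\in[t_0,t_1]$.
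\end{lemma}

\begin{proof}
Set $w=\int_0^uQ(J(s,t))\,ds$, so that $|Z|\leq J(u,t)$ means $|\nabla w|\leq1$. Write $p=1/Q(J)$ and $\phi(p)=\eps p/\sqrt{1-p^2}=J$. At a point where $\nabla w=e$ is a unit vector, $\nabla u=pe$ and $D^2u=pD^2w+pp_v\,e\otimes e$. Therefore, at such a point,
\begin{equation}\label{weq}
w_t=\phi'(p)\,w_{ee}+S(J)\Delta_\perp w+J_v+fQ(J)+\int_0^u\partial_tQ(J)\,ds ,
\end{equation}
where $\Delta_\perp$ is the Laplacian in the directions orthogonal to $e$.

If the conclusion fails, $w(x,t)-w(y,t)-|x-y|$ has a positive maximum, attained at some $t>t_0$. There $v_1:=u(x,t)>v_2:=u(y,t)$ and, with $e=(x-y)/|x-y|$,
$$
\nabla w(x)=\nabla w(y)=e,\qquad w_{ee}(x)\leq0\leq w_{ee}(y),\qquad w_t(x)\geq w_t(y).
$$
Let $S_i=S(J(v_i,t))$. We take second variations in the directions $(\sqrt{S_1}\,\xi,\sqrt{S_2}\,\xi)$ and sum over an orthonormal basis of vectors $\xi\perp e$. This gives
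$$
S_1\Delta_\perp w(x)-S_2\Delta_\perp w(y)\leq(n-1)\frac{(\sqrt{S_1}-\sqrt{S_2})^2}{|x-y|}\leq(n-1)\int_{v_2}^{v_1}\frac{J_v^2}{4J}\,dv .
$$
The last step uses the Cauchy-Schwarz inequality and $v_1-v_2\leq|x-y|$. Now \eqref{weq} yields $0\leq b(v_1,t)-b(v_2,t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
Let first $\eps>0$, and let $\varphi$ be smooth and periodic with $|\nabla\varphi|<1$. We use two facts from the theory of uniformly parabolic equations \cite{LSU,Lie}. There is a classical solution, with values in $[0,1]$, which can be continued as long as $\sup|\nabla u|$ stays away from $1$. Such a solution satisfies interior H\"older estimates for $D^2u$ and $u_t$, depending only on $n,L,\eps$ and $1-\sup|\nabla u|$.

Take $J=A(t)(n+1-v^2)$ with $A=\eps+6L+(\eps^2/t)^{1/3}$. Since $J\geq A\geq\eps$ and $|f|\leq L/2$, \eqref{Q} gives
$$
J_{vv}+\frac{(n-1)J_v^2}{4J}\leq-A,\qquad\partial_tQ(J)\leq\frac{\eps^2|A'|}{A^3}\leq\frac A3,\qquad(fQ(J))_v\leq3L\leq\frac A2 .
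$$
Thus $b_v\leq-A/6$ a.e. As $A(0^+)=+\infty$, Lemma \ref{twop} applies from any small $t_0>0$. So \eqref{flux} holds, and the solution is global.

Next we discuss compactness. Mollifying the equation in $x$ at scale $r$, we get
$$
|u(x,t)-u(x,s)|\leq2r+Cr^{-1}\int_s^t\|Z\|_\infty+L(t-s).
$$
Hence solutions which satisfy \eqref{flux} are uniformly H\"older continuous in time, for bounded $\eps$. Let $u_j$ be such solutions, with $(\eps_j,\varphi_j)\to(\eps,\varphi)$, classical for $t>0$ whenever $\eps_j>0$. Along a subsequence $u_j\to u$ locally uniformly, and $Z_j\to Z$ weakly$^*$ away from $t=0$. The limit satisfies $u_t=\dv Z+f(u)$ and \eqref{flux}. If $\eps>0$, it is a classical solution by the interior estimates. If $\eps=0$, let $\zeta\geq0$ be a test function. Testing the equations with $u_j\zeta$ and $u\zeta$ shows that $\iint\zeta Z_j\cdot\nabla u_j\to\iint\zeta Z\cdot\nabla u$. Since $|Z_j|\leq Z_j\cdot\nabla u_j+\eps_j$, we obtain $|Z|\leq Z\cdot\nabla u$, that is, $Z=|Z|\nabla u$. In both cases $u$ is a solution.

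Every $\varphi\in\mathcal K$ is a limit of periodic data as above. This proves existence, first for $\eps>0$ and then for $\eps=0$. Lemma \ref{comp} gives uniqueness and the estimate in item 3. Continuous dependence follows from compactness and uniqueness.
\end{proof}

\section{The critical speed as a spreading speed}\label{s3}

Let $F(v)=\int_0^vf$. From now on $F(1)>0$, there is $\alpha\in[0,1)$ such that $f>0$ on $(\alpha,1)$, and $f$ belongs to one of the following classes:
\begin{itemize}
\item[(A)] monostable: $\alpha=0$;
\item[(B)] combustion: $\alpha>0$ and $f=0$ on $[0,\alpha]$;
\item[(C)] bistable: $\alpha>0$ and $f<0$ on $(0,\alpha)$.
\end{itemize}

Given a positive function $J(v)$, we call \emph{profile with flux $J$} the inverse $W$ of a primitive of $Q(J)$, extended by constants if necessary. If $|\nabla d|=1$, the function $u=W(ct-d(x))$ has flux $Z=-J(u)\nabla d$ where $W'>0$, and there
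\begin{equation}\label{res}
Q(J)\,\big[u_t-\dv Z-f(u)\big]=c-J'+S(J)\Delta d-fQ(J).
\end{equation}
Replacing $\Delta d$ by a constant $k\geq0$, we are led to
\begin{equation}\label{ode}
J'=c+kS(J)-f(v)Q(J).
\end{equation}
In the variable $y=S(J)-\eps$, which is the one used in \cite{Gar}, this reads
\begin{equation}\label{yode}
y'=cP(y)+k\sqrt{y_+(y_++2\eps)}-f(v),\qquad P(y)=\frac{\sqrt{y_+(y_++2\eps)}}{y_++\eps}.
\end{equation}
For $\eps=0$ we read \eqref{yode} as an inclusion, where $P$ is the Heaviside graph with $P(0)=[0,1]$.

For $c>0$ the right-hand side of \eqref{yode} is nondecreasing in $y$ and in $c$. Hence the \emph{backward solution} on $[0,\bar v]$ with $y(\bar v)=0$ is unique, and it is nonincreasing in $c$. By uniqueness and the Arzel\`a-Ascoli theorem, it depends continuously on $(\eps,k,c,\bar v)$, also at $\eps=0$. If $\eps>0$, it is positive on $(\alpha,\bar v)$, since there $y'=-f<0$ wherever $y\leq0$.

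For $\eps>0$, a speed $c$ is \emph{admissible} if \eqref{ode} with $k=0$ has a positive solution on $(0,1)$ vanishing at $0$ and $1$. By \cite{CS} and \cite[Section 2]{Gar}, there is $c_\eps>0$ such that the admissible speeds form the half-line $[c_\eps,+\infty)$ in case (A), and reduce to $c_\eps$ in cases (B) and (C). We denote by $J_\eps$ the solution for $c=c_\eps$, and by $V_\eps$ its profile, with $V_\eps(0)=1/2$. For $\eps=0$ we define
$$
c_0=\max_{0<v\leq1}\frac{F(v)}v=\frac{F(v_+)}{v_+}.
$$
The quotient $F(v)/v$ has negative derivative at $1$, so $v_+\in(\alpha,1)$ and $f(v_+)=c_0$. As noted in \cite{Gar}, integrating \eqref{yode} gives $c_\eps\geq c_0$.

We say that a solution \emph{invades} if it tends to $1$ locally uniformly as $t\to+\infty$.

\begin{theorem}\label{spread}
Let $\eps\geq0$, and let $\varphi\in\mathcal K$ have compact support. If $u_\eps$ invades, then
$$
\lim_{t\to+\infty}\ \min_{|x|\leq ct}u_\eps=1\quad\text{for }0<c<c_\eps,\qquad\lim_{t\to+\infty}\ \sup_{|x|\geq ct}u_\eps=0\quad\text{for }c>c_\eps .
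$$
Given $\alpha'\in(\alpha,1)$, invasion occurs if $\varphi\geq\alpha'$ on a sufficiently large ball. In case (A) it occurs for every $\varphi\not\equiv0$, provided that $\eps=0$ or $f'(0)>0$.
\end{theorem}

\begin{proof}
Comparison with $\dot v=f(v)$ and continuous dependence on $\varphi\in\mathcal K$ give the following fact. For $\alpha'>\alpha$ and $\eta>0$ there are $R',T'$ such that
\begin{equation}\label{up}
u_\eps(\cdot,t)\geq\alpha'\ \text{ on }B_{R'}(x)\quad\Longrightarrow\quad u_\eps(x,t+T')\geq1-\eta .
\end{equation}

Let $0<c<c_\eps$. We claim that, for some $k>0$ and $\bar v\in(\alpha,1)$, equation \eqref{ode} has a solution which is positive on $[0,\bar v)$ and vanishes at $\bar v$. If $\eps=0$, take $\bar v=v_+$ and
$$
J(v)=\int_v^{v_+}e^{k(v-s)}(f(s)-c)\,ds\geq(c_0-c-Ck)(v_+-v).
$$
If $\eps>0$, the backward solution with $\bar v=1$, $k=0$ lies above the critical one. It does not vanish at $0$, because $c$ is not admissible. So it is positive on $[0,\alpha]$, and this persists for $(\bar v,k)$ near $(1,0)$. The claim follows.

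Since $Q(J)=O((\bar v-v)^{-1/2})$, the profile $W$ rises from $0$ to $\bar v$ on a bounded interval $[0,\ell]$. Its flux jumps upwards at $0$, and $f(\bar v)>0$. By \eqref{res}, $W(ct+\ell+n/k-|x|)$ is a compactly supported subsolution. Together with \eqref{up}, this proves the first limit and the criterion on large balls.

Let $c>c_\eps$. Take $J=cv-F(v)$ if $\eps=0$, and $J=J_\eps+(c-c_\eps)(v-\alpha)_+$ if $\eps>0$. Then $J'+fQ(J)\leq c$ and $J(1)>0$. The profile $W$ reaches $1$ at a finite point, where its flux jumps downwards. Thus $W(ct+R-x\cdot e)$ is a supersolution for every $e\in\Sp$, and it lies above $\varphi$ for large $R$. This proves the second limit.

Finally, consider case (A), with $\varphi(0)>0$ after a translation. It suffices to bound $u_\eps$ from below by a positive constant on growing balls. If $\eps=0$, let $h=\varphi(0)/2$, $\kappa=2^{-n}\min_{[h/2,h]}f$ and $w=\min\{h,(h+\kappa t-|x|)_+\}$. On the annulus $\kappa t<|x|<\kappa t+h$ take the flux $-m\,x/|x|$, where
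$$
|x|^{n-1}m=\int_{\kappa t}^{|x|}(f(w)-\kappa)\,r^{n-1}dr,
$$
and take zero flux elsewhere. We have $m\geq0$, because the first half of the interval of integration carries at least a fraction $2^{-n}$ of the weight $r^{n-1}$. So $w$ is a subsolution, and $w\leq\varphi$ at $t=0$.

If $\eps>0$ and $f'(0)>0$, let $\chi=(1-|x|^2/R^2)_+^3$. For large $R$ and small $\kappa$ one has $\kappa|\nabla\chi|\leq\eps\Delta\chi+\frac12f'(0)\chi$, and $|\nabla\chi|^2\leq C\chi$. Hence $\tau\chi(x-t\xi)$ is a subsolution for all $|\xi|\leq\kappa$ and small $\tau>0$. We conclude because $u_\eps(\cdot,1)>0$ by the strong maximum principle.
\end{proof}

\section{Sharp asymptotics, uniformly in the singular perturbation}\label{s4}

In this section we add the following nondegeneracy assumption:
\begin{center}
(G)\quad $f'(0)$ exists, $v_+$ is the only maximum point of $F(v)/v$,\\ and $f'\leq-\mu_0<0$ a.e.\ near $v_+$ and near $1$.
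\end{center}
It holds for the Fisher, Huxley and unbalanced cubic reactions, and it does not limit the number of critical points of $f$.

We first define the front for $\eps=0$. For $c>0$ let
$$
\bar J_c(v)=\max_{v\leq w\leq1}\int_v^w(f(s)-c)\,ds,\qquad
q_c(v)=\begin{cases}1&\text{if }\bar J_c(v)>0\text{ or }v\leq\alpha,\\ c/f(v)&\text{otherwise.}\end{cases}
$$
Where $\bar J_c>0$ we have $\bar J_c'=c-f$, and where $\bar J_c=0$ we have $f\leq c$. It follows that $q_c\geq1$, that $q_c$ is nondecreasing in $c$, and that
\begin{equation}\label{qc}
fq_c=c-\bar J_c'\qquad\text{a.e. in }(\alpha,1).
\end{equation}
We set $J_0=\bar J_{c_0}$. It equals $c_0v-F(v)>0$ on $(0,v_+)$, and it is the backward solution of \eqref{yode} for $\eps=k=0$, $c=c_0$, $\bar v=1$. We let $V_0$ be the inverse of $v\mapsto\int_{1/2}^vq_{c_0}$, extended by $0$ on the left. For the reactions with a single maximum treated in \cite{Gar}, this is the limit profile found there. Finally, we put
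$$
D_0=\frac1{v_+}\int_0^{v_+}\big(c_0v-F(v)\big)dv,\qquad
D_\eps=\frac{\int_0^1S(J_\eps)\,\omega\,dv}{\int_0^1\omega\,dv},\quad\omega(v)=\exp\int_{1/2}^vfQ'(J_\eps)\quad(\eps>0),
$$
$$
\rho_\eps(t)=c_\eps t-(n-1)\frac{D_\eps}{c_\eps}\log t .
$$
We will see that $\omega$ is integrable when $c_\eps^2>4\eps f'(0)$.

\begin{theorem}\label{main}
Assume (G), let $\varphi\in\mathcal K$ have compact support, and let
$$
\mathcal P=\{\eps\geq0:\ c_\eps^2>4\eps f'(0)\ \text{ and }u_\eps\text{ invades}\}.
$$
Then $\mathcal P$ is open in $[0,+\infty)$, and $c_\eps$, $D_\eps$ and $V_\eps\in L^\infty(\R)$ depend continuously on $\eps\in\mathcal P$. There is a continuous function $(\eps,e)\mapsto s_\eps(e)$ on $\mathcal P\times\Sp$, Lipschitz continuous in $e$, such that
$$
\lim_{t\to+\infty}\ \sup_{\eps\in E}\ \sup_{x\neq0}\ \Big|u_\eps(x,t)-V_\eps\Big(\rho_\eps(t)+s_\eps\big(\tfrac x{|x|}\big)-|x|\Big)\Big|=0
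$$
for every compact set $E\subset\mathcal P$.
\end{theorem}

The inequality $c_\eps^2>4\eps f'(0)$ holds for all $\eps$ in cases (B) and (C). In case (A) it holds whenever $4\eps f'(0)<c_0^2$, and by Theorem \ref{spread} the set $\mathcal P$ is a neighborhood of $0$ for every $\varphi\not\equiv0$.

\begin{corollary}\label{clock}
In the setting of Theorem \ref{main}, assume that $u_0$ invades. Then, for small $\eps$, there are increasing homeomorphisms $\tau_\eps$ of $[0,+\infty)$ such that, as $\eps\to0^+$,
$$
\sup_{t>0}\Big|\frac{\tau_\eps(t)}t-1\Big|\to0,\qquad\sup_{x\in\R^n,\ t\geq0}\big|u_\eps(x,\tau_\eps(t))-u_0(x,t)\big|\to0 .
$$
\end{corollary}

The rest of the section contains the proofs. We fix $\eps_*\in\mathcal P$ and $R_0$ with $\operatorname{supp}\varphi\subset B_{R_0}$. We denote by $E$ a compact neighborhood of $\eps_*$ in $[0,+\infty)$, and we let $k\in[0,k_0]$. Both $E$ and $k_0>0$ will be reduced finitely many times. \emph{No constant depends on $\eps\in E$ or on $k$.}

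Put $\lambda=c_{\eps_*}/2$. Choose $\beta>\max\{f'(0),0\}$ with $\eps_*\beta<\lambda^2$, and then $\Lambda>\beta/\lambda$ with $\eps_*\Lambda<\lambda$. We can then fix $\theta\in(0,v_+/2)$, with $2\theta<\alpha$ if $\alpha>0$, and $\gamma\in(0,1)$ such that
\begin{equation}\label{par}
f(v)\leq\beta v\ \text{ on }[0,2\theta],\qquad\beta(2\theta+1/\Lambda)\leq\gamma\lambda,\qquad\eps\Lambda\leq\gamma\lambda\ \text{ on }E .
\end{equation}
We also fix $\theta_1\in(\max\{\alpha,2\theta\},v_+)$ and take $k_0\leq\gamma-\gamma^2$. By \eqref{Q}, for $0<v\leq2\theta$,
\begin{equation}\label{edge}
fQ(J)\leq\gamma\lambda\quad\text{if }J\geq\eps\Lambda v,\qquad\quad kS'(J)-fQ'(J)\leq\gamma/v\quad\text{if }J\geq\lambda v .
\end{equation}

\subsection{Fronts with a curvature term}

Let $J_1,J_2$ be positive solutions of \eqref{ode} with the same $\eps$ and with parameters $(c_1,k_1)$, $(c_2,k_2)$. Their difference $\chi=J_2-J_1$ solves
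\begin{equation}\label{diff}
\chi'=a\chi+b,\qquad a=\int_0^1(k_1S'-fQ')(J_1+\tau\chi)\,d\tau,\qquad b=c_2-c_1+(k_2-k_1)S(J_2).
\end{equation}
We call a solution \emph{steep} if $J(0)=0$ and $J\geq\lambda v$ on $[0,2\theta]$. By \eqref{ode}, a steep solution has bounded derivative on this interval. If $J_1$ and $J_2$ are steep, then $a\leq\gamma/v$ and $\chi=O(v)$ near $0$. Since $\gamma<1$, we get
\begin{equation}\label{rep}
\chi(v)=\int_0^v\exp\Big(\int_s^va\Big)\,b(s)\,ds .
\end{equation}

\begin{lemma}\label{fronts}
There are $c_{\eps,k}\geq(1+\gamma)\lambda$ and $J_{\eps,k}\in C([0,1])$, continuous in $(\eps,k)\in E\times[0,k_0]$, with $c_{\eps,0}=c_\eps$ and $J_{\eps,0}=J_\eps$. For $\eps>0$, the function $J=J_{\eps,k}$ is a positive solution of \eqref{ode} on $(0,1)$ with $c=c_{\eps,k}$, it vanishes at $0$ and $1$, and
\begin{gather}
\lambda\leq J'\leq C\ \text{ on }(0,2\theta],\qquad J\geq1/C\ \text{ on }[\theta,\theta_1],\label{E1}\\
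1/C\leq(1-v)\,Q(J)\leq C\ \text{ on }[\theta,1).\label{E2}
\end{gather}
Moreover, $V_\eps\in L^\infty(\R)$ is continuous in $\eps\in E$.
\end{lemma}

\begin{proof}
Let $c$ be close to $2\lambda$, so that $c\geq(1+\gamma)\lambda$. By \eqref{edge}, the right-hand side of \eqref{ode} lies between $\lambda$ and $C(1+J)$ in the region $J\geq\lambda v$, $v\leq2\theta$. Shooting from $(v_0,\lambda v_0)$ and letting $v_0\to0$, we obtain a steep solution $J^+$ on $[0,2\theta]$, with $\lambda\leq(J^+)'\leq C$. By \eqref{rep} it is unique and strictly increasing in $c$. By uniqueness it is continuous in $(\eps,k,c)$. Let $y^+=S(J^+)-\eps$, and let $y^-$ be the backward solution with $\bar v=1$. Then
$$
\mathcal M(\eps,k,c)=y^+(2\theta)-y^-(2\theta)
$$
is continuous, and strictly increasing in $c$.

We claim that $\mathcal M(\eps_*,0,c_{\eps_*})=0$. If $\eps_*=0$, both $y^+$ and $y^-$ equal $c_0v-F(v)$ on $[0,2\theta]$. Let $\eps_*>0$. In cases (B) and (C), apply \eqref{diff} to $J^+$ and $J_{\eps_*}$: we have $a\leq0$, $b=0$ and $\chi(0)=0$, so $\chi=0$. In case (A), $\mathcal M<0$ would make $J_{\eps_*}$ a second steep solution. If $\mathcal M>0$, then $0<y^-<y^+$ on $(0,2\theta]$ also for a slightly smaller speed, which would then be admissible. This proves the claim.

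Consequently $\mathcal M=0$ defines a continuous function $c_{\eps,k}$ near $(\eps_*,0)$. For this speed $y^-=y^+$ on $[0,2\theta]$, and we let $J_{\eps,k}$ correspond to $y^-$. The second bound in \eqref{E1} holds by continuity. For $\eps>0$ the speed $c_{\eps,0}$ is admissible, so $c_\eps\leq c_{\eps,0}$ and $J_\eps\geq J_{\eps,0}$. Then $J_\eps$ is steep, and \eqref{rep} forces $c_\eps=c_{\eps,0}$.

We turn to \eqref{E2}. On $[\theta_1,1)$ we have $(1-v)/C\leq f\leq L(1-v)$. Let $\kappa>0$ be small. If $J<\kappa\eps(1-v)$ at a point of $[\theta_1,1)$, then $J'\leq C-1/(C\kappa)<-\kappa\eps$ there. So $J-\kappa\eps(1-v)$ stays negative and decreasing up to $v=1$, which is impossible. With \eqref{Q} and \eqref{E1}, this gives the upper bound. If $J>\eps(1-v)/\kappa$ at a point $v>1-\kappa$, then $fQ(J)\leq2L\kappa<c$ there. So $J$ increases from that point on, contradicting $J(1)=0$. This gives the lower bound.

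Finally, $V_\eps^{-1}(v)=\int_{1/2}^vQ(J_\eps)$ is continuous in $\eps>0$. As $\eps\to0$, we have $Q(J_\eps)\to1$ locally uniformly in $(0,v_+)$. In $(\alpha,1)$ the functions $Q(J_\eps)=(c_\eps-J_\eps')/f$ are locally bounded and converge weakly to $q_{c_0}$, by \eqref{qc}. Hence $V_\eps^{-1}\to V_0^{-1}$ in $(0,1)$. The profiles are monotone and $1$-Lipschitz, so convergence of their inverses implies uniform convergence.
\end{proof}

\begin{lemma}\label{dep}
Let $\eps\in E\setminus\{0\}$ and $J_i=J_{\eps,k_i}$. Then
\begin{gather}
|J_2-J_1|\leq C|k_2-k_1|\,v,\qquad\int_\theta^v|Q(J_2)-Q(J_1)|\leq\frac{C|k_2-k_1|}{1-v}\quad(v\geq\theta),\label{E3}\\
|c_{\eps,k}-c_\eps+D_\eps k|\leq Ck^{5/4}.\label{E4}
\end{gather}
Moreover, $D_\eps$ is continuous on $E$.
\end{lemma}

\begin{proof}
\emph{Step 1: Lipschitz dependence.} In \eqref{diff} we have $a\leq\gamma/v$ on $(0,2\theta]$, $|a|\leq C/v$ on $(0,\theta_1]$, and $a\geq0$ on $(\alpha,1)$. Hence the weight $\omega=\exp(-\int_\theta^va)$ satisfies
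\begin{equation}\label{om}
\omega\leq Cv^{-\gamma}\ \text{ on }(0,1),\qquad\omega\geq1/C\ \text{ on }[\theta,\theta_1].
\end{equation}
Since $(\omega\chi)'=\omega b$ and $\omega\chi$ vanishes at $0$ and $1$,
\begin{equation}\label{ck}
(c_{\eps,k_2}-c_{\eps,k_1})\int_0^1\omega=-(k_2-k_1)\int_0^1S(J_2)\,\omega .
\end{equation}
Thus $|b|\leq C|k_2-k_1|$, and \eqref{rep} gives \eqref{E3} for $v\leq\theta_1$. On $[\theta_1,1)$ we integrate $|\chi|'\geq a|\chi|-|b|$ and find $|\chi(v)|+\int_v^1a|\chi|\leq\|b\|_\infty$. There $a|\chi|\geq f|Q(J_2)-Q(J_1)|$ and $f\geq(1-v)/C$, so \eqref{E3} follows.

Let $a_k,\omega_k$ be the functions $a,\omega$ for $k_1=k_2=k$. By \eqref{om}, \eqref{ck} and dominated convergence,
$$
\partial_kc_{\eps,k}=-D(k),\qquad D(k):=\int_0^1S(J_{\eps,k})\,\omega_k\Big/\int_0^1\omega_k,\qquad D(0)=D_\eps .
$$

\emph{Step 2: the weight has little mass beyond a point of small flux.} With $J=J_{\eps,k}$, we claim that
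\begin{equation}\label{tail}
\int_v^1\omega_k\leq C\sqrt{J(v)}\qquad\text{for }\theta\leq v<1 .
\end{equation}
By \eqref{E2}, $J\geq\eps(1-v)/C$. This settles the case $\eps_*>0$, so let $\eps_*=0$.

By (G), $F(v)-c_0v$ has a strict global maximum on $[v_+,1]$ at $v_+$, and it decreases just to the right of $v_+$. So there is $\ell>0$ such that $J_0=0$ on $[v_+,v_++3\ell]$, while $f>0$ and $f'\leq-\mu_0$ on $[v_+-\ell,v_++3\ell]$. On the latter interval, differentiating \eqref{ode} gives
\begin{equation}\label{J2}
J''=a_kJ'-f'Q(J)\geq a_kJ'+\mu_0 .
\end{equation}
Reducing $E$ and $k_0$, we may assume that $J\geq1/C$ on $[\theta,v_+-\ell]$, so that \eqref{tail} holds there. We may also assume that $J(v_++3\ell)<\mu_0\ell^2/2$ and $c_{\eps,k}\geq c_0-\mu_0\ell/2$. Put $v_2=v_++2\ell$. Then $J'\leq0$ on $[v_+-\ell,v_2]$. Indeed, after a point where $J'>0$ we would have $J''\geq\mu_0$ by \eqref{J2}, and so $J(v_++3\ell)\geq\mu_0\ell^2/2$.

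On $[v_++\ell,v_2]$ we have $f\leq c_0-\mu_0\ell$, and $J'\leq0$ gives $Q(J)\geq c_{\eps,k}/f\geq1+1/C$. Hence $J\leq C\eps$ and $a_k\geq1/(C\eps)$ on this interval. Therefore $\omega_k\leq C\eps$ on $[v_2,1)$, and
$$
\int_{\max\{v,v_2\}}^1\omega_k\leq C\eps(1-v)\leq CJ(v).
$$
It remains to bound $I(v)=\int_v^{v_2}\omega_k$ for $v\in[v_+-\ell,v_2]$. By \eqref{J2}, $(\omega_kJ')'\geq\mu_0\omega_k$, so $-\omega_kJ'\geq\mu_0I$. Multiplying by $\omega_k=-I'$ and integrating over $[v,v_2]$, we get $\mu_0I(v)^2/2\leq CJ(v)$. This proves \eqref{tail}.

\emph{Step 3: the expansion.} For small $k>0$, let $v_1>\theta_1$ be the first point after $\theta_1$ where $J_\eps=\sqrt k$. By \eqref{E3} and \eqref{tail}, $\int_{v_1}^1(\omega_0+\omega_k)\leq Ck^{1/4}$. On $(0,v_1]$ we have $|J_{\eps,k}/J_\eps-1|\leq C\sqrt k$. The formula for $Q'$ in \eqref{Q} then gives $|a_k-a_0|\leq k+C\sqrt k\,|a_0|$. It follows that
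$$
|\log(\omega_k/\omega_0)|\leq C\sqrt k\,(1+|\log v|)\ \text{ on }(0,\theta_1],\qquad|\log(\omega_k/\omega_0)|\leq C\sqrt k\,(1+|\log\omega_0|)\ \text{ on }[\theta_1,v_1].
$$
By \eqref{om}, $|\omega_k-\omega_0|\leq C\sqrt k\,v^{-\gamma}(1+|\log v|)$ on $(0,v_1]$. Altogether $\int_0^1|\omega_k-\omega_0|\leq Ck^{1/4}$. So $|D(k)-D(0)|\leq Ck^{1/4}$, and \eqref{E4} follows.

The continuity of $D_\eps$ at positive $\eps$ follows from dominated convergence. As $\eps\to0$, we have $\omega_0\to1$ on $(0,v_+)$, while $\int_{v_+}^1\omega_0\leq C\sqrt{J_\eps(v_+)}\to0$. Hence $D_\eps\to D_0$.
\end{proof}

\subsection{Lower and upper solutions}

In this subsection $\eps\in E\setminus\{0\}$ and $J=J_{\eps,k}$. Adding a small nonconstant function to a front may violate the constraint $|\nabla u|\leq1$, so we perturb its flux instead. Let $\nu\in(0,1/2)$ and then $\delta_0>0$ be small. For $|\delta|\leq\delta_0$ put $h(v)=1-\delta v^{-\nu}$ and
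$$
K(v)=\begin{cases}\max\{h(v)J(v),\ \eps\Lambda v\}&0<v\leq\theta,\\ J(v-\delta)&2\theta\leq v<1+\delta .\end{cases}
$$
On $[\theta,2\theta]$ we let $K-J$ be the affine function which makes $K$ continuous. By \eqref{par} and \eqref{E1}, $K=hJ$ at $v=\theta$. Let
$$
X(v)=X(v;k,\delta)=V_\eps^{-1}(\theta)+\int_\theta^vQ(K(s))\,ds ,
$$
and let $W(\cdot;k,\delta)$ be the inverse of $X$. If $\delta>0$, then $W$ is positive on $\R$. If $\delta<0$, then
\begin{equation}\label{int0}
Q(K(s))\leq1+Cs^{\nu-1}/|\delta|\qquad\text{on }(0,\theta].
\end{equation}
In this case $X(0^+)$ is finite, and we extend $W$ by $0$. We measure the size of the perturbation and the error in \eqref{ode} by
$$
g(v)=\begin{cases}|1-\max\{h(v),0\}|&v\leq\theta,\\ |\delta|/(1+\delta-v)&v>\theta,\end{cases}\qquad\quad\mathcal E=c_{\eps,k}-K'+kS(K)-fQ(K).
$$

\begin{lemma}\label{pert}
For small $\nu,k_0,\delta_0$ there are $\mu,M>0$ such that, for $\delta\neq0$ and almost everywhere:
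\begin{itemize}
\item[(a)] $\sgn(\delta)\,\mathcal E\geq\mu g-M|\delta|$;
\item[(b)] if $k$ and $\delta$ are smooth functions of $t$, then $|\delta|\,|X_t|\leq C(|k'|+|\delta'|)\,g$;
\item[(c)] $\min\{1,|\delta|(1+|X|)\}\leq Cg$.
\end{itemize}
\end{lemma}

\begin{proof}
Let first $v\leq\theta$, and let $\Sigma=\{s\in(0,\theta]:K=hJ\}$. On $\Sigma$ we have $h'=\nu(1-h)/v$. By \eqref{Q}, there are $\tau_1,\tau_2\in[0,1]$ such that
$$
Q(K)-Q(J)=\tau_1\eps(1-h)/K,\qquad S(K)-S(J)=-\tau_2(1-h)J .
$$
Using \eqref{ode} for $J$, we obtain
$$
\mathcal E=(1-h)\Big[J'-\nu\frac Jv-\tau_1\frac{\eps f}K-k\tau_2J\Big]\qquad\text{a.e. on }\Sigma .
$$
Here $\eps f/K\leq\beta/\Lambda\leq\gamma\lambda$. So the bracket is at least $(1-\gamma)\lambda-C\nu-Ck\geq(1-\gamma)\lambda/2$, while $1-h=\sgn(\delta)g$. Outside $\Sigma$ we have $\delta>0$, $g\leq1$ and $K=\eps\Lambda v$. There \eqref{par} and \eqref{edge} give $\mathcal E\geq c_{\eps,k}-2\gamma\lambda\geq(1-\gamma)\lambda$. This proves (a) for $v\leq\theta$.

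Outside $\Sigma$ we have $K_t=0$. On $\Sigma$, by \eqref{Q}, \eqref{E1} and \eqref{E3},
$$
|\partial_tQ(K(s))|\leq\frac\eps K\cdot\frac{|K_t|}K\leq\frac{C|k'|}s+C\,\frac{|\delta'|}{|\delta|}\,\frac{\eps|h'(s)|}{h(s)^2}.
$$
Let $s_0$ be the smallest point of $\Sigma\cap[v,\theta]$. Then $h(s_0)\geq\eps/C$ and $|1-h(s_0)|=|\delta|s_0^{-\nu}\leq g(v)$. Integrating over $[s_0,\theta]$, we find
$$
|\delta|\,|X_t(v)|\leq C|k'|\,|\delta|\log\frac1{s_0}+C|\delta'|\,\frac{\eps\,|1-h(s_0)|}{h(s_0)}\leq C(|k'|+|\delta'|)\,g(v),
$$
which is (b). Since $Q(K)\leq1+1/(\Lambda v)$, we have $1+|X|\leq Cv^{-\nu}$, and (c) follows.

On $[\theta,2\theta]$ we have $K\geq1/C$, $|K-J|+|K'-J'|\leq C|\delta|$ and $|K_t|\leq C(|k'|+|\delta'|)$. Also, $g$ is comparable to $|\delta|$. This gives (a)--(c) there, for large $M$.

Finally let $v\geq2\theta$ and $w=v-\delta$. Then $\mathcal E=(f(w)-f(w+\delta))\,Q(J(w))$. For $w$ near $1$, (G) and \eqref{E2} give $\sgn(\delta)\mathcal E\geq g/C$. For the other $w$ we have $|\mathcal E|+g\leq C|\delta|$. So (a) holds. Moreover,
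\begin{equation}\label{Xup}
X(v)=X(2\theta)+\int_{2\theta-\delta}^{v-\delta}Q(J).
\end{equation}
By \eqref{E2} and \eqref{E3}, $|X_t|\leq C(|k'|+|\delta'|)/(1-w)$ and $|X|\leq C(1+|\log(1-w)|)$. These are (b) and (c).
\end{proof}

For $\sigma\in C^\infty(\Sp)$ define
$$
d_\sigma(x)=\max_{e\in\Sp}\,\big(x\cdot e-\sigma(e)\big).
$$
For large $R$, the function $R+\sigma$ is the support function of a smooth, uniformly convex body. Outside this body, $d_\sigma-R$ is the distance from it. Hence, for large $|x|$, the function $d_\sigma$ is smooth and convex, and
\begin{equation}\label{d}
|\nabla d_\sigma|=1,\qquad\Delta d_\sigma=\frac{n-1}{d_\sigma}+O(d_\sigma^{-2}),\qquad d_\sigma=|x|-\sigma\big(\tfrac x{|x|}\big)+O(|x|^{-1}).
\end{equation}
To avoid the region where $d_\sigma$ is singular, fix a smooth function $\Gamma$ with $0\leq\Gamma'\leq1$, such that $\Gamma(s)=s$ for $s\leq\lambda/4$ and $\Gamma$ is constant for $s\geq\lambda/2$. For $\eta\in(0,\delta_0/2]$ and $t\geq T$ set
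$$
k(t)=\frac{n-1}{c_\eps t},\qquad\delta(t)=\pm\big(\eta e^{-\mu_1(t-T)}+t^{-9/8}\big),\qquad r(t)=\rho_\eps(t)+2M\int_T^t\delta ,
$$
$$
z=r(t)-d_\sigma(x),\qquad\Psi^\pm(x,t)=W\big(t\,\Gamma(z/t);\,k(t),\delta(t)\big).
$$

\begin{proposition}\label{bar}
There is $\mu_1>0$ with the following property. For each $\sigma$ there is $T_\sigma$ such that, for all $T\geq T_\sigma$, $\eta\in(0,\delta_0/2]$ and $\eps\in E\setminus\{0\}$, the function $\Psi^+$ is a supersolution and $\Psi^-$ is a subsolution for $t\geq T$.
\end{proposition}

\begin{proof}
For large $T$ we have $|k'|+|\delta'|\leq2\mu_1|\delta|$. Since $\rho_\eps'=c_\eps-D_\eps k$ and $|\delta|\geq t^{-9/8}$, estimate \eqref{E4} gives $\pm(r'-c_{\eps,k})\geq M|\delta|$. Also $d_\sigma\geq\lambda t/2$ where $z\leq\lambda t/2$, so \eqref{d} applies there.

Consider first the region where $z\leq\lambda t/4$ and $\Psi=\Psi^\pm>0$. There $X(\Psi)=z$ and, as in \eqref{res},
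\begin{equation}\label{res2}
Q(K)\,\big[\Psi_t-\dv Z-f(\Psi)\big]=(r'-c_{\eps,k})+\mathcal E-X_t+S(K)(\Delta d_\sigma-k).
\end{equation}
By Lemma \ref{pert}(b), $|X_t|\leq\mu g/2$ if $\mu_1$ is small. By \eqref{d} and Lemma \ref{pert}(c), for large $T$,
$$
S(K)|\Delta d_\sigma-k|\leq C_\sigma\min\Big\{\frac1t,\frac{|z|+\log t}{t^2}\Big\}\leq C_\sigma t^{-1/2}\min\{1,|\delta|(1+|z|)\}\leq\frac{\mu g}2 .
$$
By Lemma \ref{pert}(a), the right-hand side of \eqref{res2} is therefore nonnegative for $\Psi^+$ and nonpositive for $\Psi^-$. At the edge of the support of $\Psi^-$ both the function and its flux vanish continuously, so no singular term appears.

In the region $z\geq\lambda t/4$, put $w=\Psi-\delta$. By \eqref{Xup} and \eqref{E2}, $1-w\leq Ce^{-t/C}$ and $W'\leq C(1-w)$. Since $J(w)=\eps W'/\sqrt{1-W'^2}$, we have $\eps|W''|\leq|J'(w)|W'$, and $J'$ is bounded by \eqref{ode} and \eqref{E2}. Hence
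$$
|\dv Z|\leq C_\sigma e^{-t/C},\qquad|\Psi_t|\leq CW'(1+|X_t|)\leq Ce^{-t/C}+C\mu_1|\delta|,\qquad\mp f(\Psi)\geq\mu_0|\delta|-Ce^{-t/C}.
$$
The required sign follows for small $\mu_1$ and large $T$.
\end{proof}

\subsection{Position and stability of the front}

We write $V=V_\eps$ and $\rho=\rho_\eps$. By \eqref{E1}--\eqref{E3}, the following hold on compact subsets of $(0,1)$, uniformly in $\eps$:
\begin{equation}\label{Xconv}
V^{-1}\text{ is Lipschitz continuous},\qquad X(\cdot;k,\delta)\to V^{-1}\ \text{ as }(k,\delta)\to0 .
\end{equation}
In particular $W(\cdot;k,\delta)\to V$ uniformly on $\R$ and in $\eps$.

Apply Proposition \ref{bar} with $\sigma=0$, $\eta=\delta_0/2$ and a large $T=T_0$. Then $\Psi^+(\cdot,T_0)\geq1$ on $B_{R_0}$, so $u_\eps(\cdot,t)\leq\Psi^+(\cdot,t+T_0)$. Thus there is $R_1$ such that, for $\eps\in E\setminus\{0\}$ and $t\geq1$,
\begin{equation}\label{trap1}
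u_\eps(x,t)\leq W\big(\rho(t)-|x|+R_1;\,\tilde k(t),\tilde\delta(t)\big),\qquad\text{where }\tilde\delta>0\text{ and }\tilde k,\tilde\delta\to0\text{ as }t\to+\infty .
\end{equation}
On the other hand, $\Psi^-(\cdot,T_0)\leq1-\delta_0/2$, and by \eqref{int0} this function vanishes outside a ball independent of $\eps$. Since $u_{\eps_*}$ invades, Theorem \ref{cauchy} gives, after reducing $E$, a time $T_1$ such that $u_\eps(\cdot,T_1)\geq\Psi^-(\cdot,T_0)$ for all $\eps\in E\setminus\{0\}$. Enlarging $R_1$, we conclude that
\begin{equation}\label{trap2}
V(\rho(t)-|x|-R_1)-o(1)\leq u_\eps(x,t)\leq V(\rho(t)-|x|+R_1)+o(1)
\end{equation}
as $t\to+\infty$, uniformly in $x$ and $\eps$. By continuity \eqref{trap2} also holds for $\eps=0$, if $0\in E$. With the continuity of $c_\eps$, this shows that $\mathcal P$ is open.

\begin{lemma}\label{stab}
There is $C_0$ with the following property. For every $\sigma\in C^\infty(\Sp)$ and $\eta\in(0,\delta_0/2]$ there are $\eta'>0$ and $T'$ such that, for either sign, for $\eps\in E\setminus\{0\}$ and for $T\geq T'$, the inequality
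$$
\pm\big[u_\eps(\cdot,T)-V(\rho(T)-d_\sigma)\big]\leq\eta'\quad\text{in }\R^n
$$
implies $\pm[u_\eps(\cdot,t)-V(\rho(t)-d_\sigma)]\leq C_0\eta$ in $\R^n$ for all $t\geq2T$.
\end{lemma}

\begin{proof}
We use the barriers associated with $\sigma\pm C_1\eta$, $\eta$ and $T$, where $C_1$ is a large constant independent of $\sigma$ and $\eta$. It suffices to prove that $\pm(u_\eps-\Psi^\pm)\leq0$ at time $T$. Indeed, for large $T$ we have $\int_T^\infty|\delta|\leq C\eta$, and $k(t),\delta(t)$ are arbitrarily small for $t\geq2T$. The conclusion then follows from Lemma \ref{comp}, \eqref{Xconv} and $0\leq V'\leq1$.

Let $k=k(T)$, $\delta=|\delta(T)|\in[\eta,2\eta]$ and $z=\rho(T)-d_\sigma(x)$. From the definition of $K$ and from \eqref{Xup},
\begin{equation}\label{Xord}
\begin{aligned}
X(v;k,\delta)&\leq X(\min\{v,1-\eta\};k,0)+C\eta&&(0<v\leq1),\\
X(v;k,-\delta)&\geq X(v;k,0)-C\eta&&(0<v<1-\delta).
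\end{aligned}
\end{equation}

\emph{Lower barrier.} Let $X=X(\cdot;k,-\delta)$. By \eqref{int0}, there is $v_\eta>0$ such that $X(v_\eta)-X(0^+)\leq\eta$. Suppose that $v=\Psi^-(x,T)>0$. For small $\eta'$ and large $T$, \eqref{Xord} and \eqref{Xconv} give
$$
z-C_1\eta\geq X(v)\geq X(\max\{v,v_\eta\})-\eta\geq V^{-1}(v+\eta')-C\eta .
$$
Hence $u_\eps(x,T)\geq V(z)-\eta'\geq v$.

\emph{Upper barrier.} Let $X=X(\cdot;k,\delta)$ and $v=u_\eps(x,T)$, which we may assume positive. Where the cutoff $\Gamma$ is active we have $\Psi^+\geq1$, so it suffices to show that $X(v)\leq z+C_1\eta$.

We start with small $v$. By \eqref{trap1}, $\tilde X(v)\leq z+R_2$, where $R_2=R_1+\|\sigma\|_\infty$ and the tilde refers to the parameters $\tilde k(T),\tilde\delta(T)$. We have
$$
\tilde X(v)-X(v)=\int_v^\theta\big(Q(K)-Q(\tilde K)\big)\,ds .
$$
Put $s_1=\eta^{1/\nu}$. On $[s_1,\theta]$ the integrand is at least $-1-1/(\Lambda s_1)$. On $(0,s_1]$ it is nonnegative, because there $K=\eps\Lambda s\leq\tilde K$. Given $v_\eta\in(0,s_1)$, for large $T$ we have $\tilde K\geq\sqrt\gamma\,\lambda s$ on $[v_\eta,s_1]$. By \eqref{Q} and \eqref{par}, on this interval
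$$
Q(K)-Q(\tilde K)\geq\frac{1-\sqrt\gamma}{\Lambda s}-1 .
$$
This function is not integrable at $0$. We can therefore fix $v_\eta$, depending only on $\eta$ and $\sigma$, so that $\tilde X-X\geq R_2$ on $(0,v_\eta]$ for all large $T$. Thus $X(v)\leq z$ if $v\leq v_\eta$.

If $v\geq v_\eta$, then for small $\eta'$ and large $T$, \eqref{Xord} and \eqref{Xconv} give $X(v)\leq V^{-1}(v-\eta')+C\eta\leq z+C\eta$.
\end{proof}

\subsection{A monotonicity formula for the planar limits}

In this subsection $\eps=\eps_*$, $c=c_{\eps_*}$, $J_*=J_{\eps_*}$ and $u=u_{\eps_*}$. We set $\bar v=1$ if $\eps_*>0$, and $\bar v=v_+$ if $\eps_*=0$. In both cases $J_*$ is a positive solution of \eqref{ode} with $k=0$ on $(0,\bar v)$, and it vanishes at both ends. Note that for $n=1$ the flux of a solution is unique also when $\eps=0$. Indeed, two fluxes differ by a function of $t$, and both vanish where the slope has modulus less than $1$.

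\begin{lemma}\label{modica}
Let $n=1$, and let $w$ be a solution of \eqref{sys} for all $t\in\R$, with values in $[0,1]$. Then its flux satisfies $|Z|\leq J_*(w)$ a.e.\ in $\{0<w<\bar v\}$.
\end{lemma}

\begin{proof}
For $\tau>0$ let $J^\tau$ solve
$$
J'=c+\tau(1-v)-fQ(J),\qquad J(0)=\tau .
$$
If $\eps_*=0$, then $J^\tau=\tau(1+v-v^2/2)+c_0v-F(v)$. If $\eps_*>0$, then $J^\tau>J_*$, and $J^\tau-J_*$ increases on $(\alpha,1)$. In both cases $J^\tau>0$ on $[0,1]$, and $\min J^\tau\to+\infty$ as $\tau\to+\infty$. As $\tau\to0$, $J^\tau$ decreases on $(0,\bar v)$ to a steep solution of \eqref{ode}, which must be $J_*$.

Fix a small $\tau_0>0$. Fix $\tau_1>\tau_0$ so large that $J^{\tau_1}$ exceeds the right-hand side of \eqref{flux} at $t=1$. If $\eps_*$ is replaced in $Q$ by a nearby $\eps>0$, the functions $J^\tau$ with $\tau\in[\tau_0,\tau_1]$ remain positive, vary continuously, and have $\partial_\tau Q(J^\tau)$ uniformly bounded. Apply Lemma \ref{twop} for $t\geq1$ with $J=J^{\tau(t)}$, where $\tau(t)$ decreases from $\tau_1$ to $\tau_0$ and then stays constant. We have $b_v=-\tau+\tau'\partial_\tau Q(J^\tau)<0$ if $|\tau'|$ is small. So there is $T(\tau_0)$ such that $|Z|\leq J^{\tau_0}(w)$ for $t\geq T(\tau_0)$, for every periodic classical solution $w$ starting at $t=0$.

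Through the approximations in the proof of Theorem \ref{cauchy}, this bound passes to all solutions with data in $\mathcal K$ and parameter $\eps_*$. For a solution defined for all $t\in\R$ it holds at all times, and we let $\tau_0\to0$.
\end{proof}

If $|y|^2-|x|^2\geq2R_0|x-y|$, the hyperplane bisecting $x$ and $y$ separates $y$ from $B_{R_0}$. Comparing $u$ with its reflection in the half-space containing $y$, by Lemma \ref{comp}, we get
\begin{equation}\label{refl}
u(y,t)\leq u(x,t)\qquad\text{whenever}\quad|y|^2-|x|^2\geq2R_0|x-y| .
\end{equation}
Since $|r'e'-re|\leq r'-r+r|e-e'|$ for $r'\geq r$, it follows that
\begin{equation}\label{refl2}
u\big((r+2R_0|e-e'|)e',t\big)\leq u(re,t)\qquad\text{for }r\geq2R_0,\ e,e'\in\Sp .
\end{equation}

\begin{lemma}\label{omega}
For every $e\in\Sp$ there are $s\in\R$ and $t_j\to+\infty$ such that
$$
\sup_{r\geq0}\big|u(re,t_j)-V(\rho(t_j)+s-r)\big|\to0 .
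$$
\end{lemma}

\begin{proof}
Consider the locally uniform limits of $u(x+\rho(t+t_j)e,\,t+t_j)$ along sequences $t_j\to+\infty$. By \eqref{refl}, each of them has the form $U(z,t)$, where $z=-x\cdot e$ and $U$ is nondecreasing in $z$. The set $\Omega$ of these functions $U$ is nonempty, compact and invariant under time translations. By \eqref{trap2},
\begin{equation}\label{trap3}
V(z-R_1)\leq U(z,t)\leq V(z+R_1).
\end{equation}
Again by \eqref{trap2}, it suffices to find $U\in\Omega$ such that $U(\cdot,0)$ is a translate of $V$.

By Theorem \ref{cauchy}, $U(ct-x,t)$ is a one-dimensional solution for all $t\in\R$. Denote by $Y$ the modulus of its flux. By Lemma \ref{modica},
\begin{equation}\label{Ueq}
U_t=Y_z-cU_z+f(U),\qquad Y\leq J_*(U)\ \text{ and }\ Q(J_*(U))\,U_z\leq1\ \text{ in }\{0<U<\bar v\}.
\end{equation}
Define
$$
G(v)=\int_0^{\min\{v,\bar v\}}(s-\alpha)\,ds,\qquad\Phi_U(t)=\int_\R\big(G(U(z,t))-G(V(z))\big)\,dz .
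$$
We test \eqref{Ueq} with $G'(U)$, cutting off $G'$ near $\bar v$ and the integral near $z=\pm\infty$. The errors tend to zero, because $Y\leq J_*(U)$ and $J_*(0)=J_*(\bar v)=0$. We obtain
$$
\Phi_U'(t)=\int_{\{0<U<\bar v\}}\big[(U-\alpha)f(U)-YU_z\big]dz-c\,G(\bar v).
$$
Multiplying \eqref{ode} by $v-\alpha$ and integrating gives $c\,G(\bar v)=\int_0^{\bar v}[(v-\alpha)fQ(J_*)-J_*]\,dv$. With the substitution $v=U(z,t)$, we arrive at
\begin{equation}\label{mono}
\Phi_U'(t)=\int_{\{0<U<\bar v\}}\Big[\big(J_*(U)-Y\big)U_z+(U-\alpha)f(U)\big(1-Q(J_*(U))U_z\big)\Big]dz .
\end{equation}
Both terms are nonnegative, by \eqref{Ueq} and because $(v-\alpha)f(v)\geq0$ in all three cases (A), (B), (C).

By \eqref{trap3}, the map $U\mapsto\Phi_U(0)$ is continuous on $\Omega$. Let $U$ minimize it. Then $\Phi_U$ is constant for $t\leq0$. By \eqref{mono}, a.e.\ in the open set $\mathcal O=\{0<U<\bar v,\ t<0\}$ we have either $U_z=0$ (and then $Y=0$), or $Y=J_*(U)$ (and then $U_z=1/Q(J_*(U))$).

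If $\eps_*>0$, then $U_z$ is continuous. So the second alternative holds everywhere, and $U(\cdot,t)$ is a translate of $V$ for every $t\leq0$.

Let $\eps_*=0$. Then $U_z\in\{0,1\}$ and $Y=J_0(U)U_z$ a.e.\ in $\mathcal O$. Thus, in $\mathcal O$, \eqref{Ueq} is a locally uniformly parabolic linear equation in divergence form, with the H\"older continuous coefficient $J_0(U)$. Hence $U_z$ is continuous in $\mathcal O$ \cite{Lie}, and so it equals $1$. Then $U_t=J_0'(U)-c_0+f(U)=0$ in $\mathcal O$. After a translation in $z$, we have
$$
U(z,t)=(z+v_+)_+\qquad\text{for }z\leq0,\ t\leq0 .
$$

It remains to identify $U(z,0)$ for $z>0$. For $c'>0$, let $V^{c'}:[0,+\infty)\to[v_+,1)$ be the inverse of $v\mapsto\int_{v_+}^vq_{c'}$. It is nonincreasing in $c'$, and by \eqref{qc} it is continuous in $c'$. Moreover, $V^{c_0}$ is a translate of the upper part of $V_0$. By \eqref{qc}, the function
$$
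w(z,t)=V^{c'}\big(z+(c'-c_0)t\big)
$$
solves the same equation as $U$ where it is defined, with flux $\bar J_{c'}(w)$.

If $c'<c_0$, we compare $w$ and $U$ in $\{z>0,\ -T<t<0\}$. We have $w\geq v_+=U$ at $z=0$, and by \eqref{trap3} $w\geq U$ at $t=-T$ for large $T$. Lemma \ref{comp} gives $U(\cdot,0)\leq V^{c'}$. If $c'>c_0$, we compare them in $\{z>(c'-c_0)|t|,\ -T<t<0\}$. Now $w=v_+\leq U$ on the lateral boundary, and $w\leq U$ at $t=-T$ for large $T$. So $U(\cdot,0)\geq V^{c'}$. Letting $c'\to c_0$ from both sides completes the proof.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We have already shown that $\mathcal P$ is open and that $c_\eps$, $D_\eps$, $V_\eps$ are continuous. For each $(\eps,e)\in\mathcal P\times\Sp$, let $s_\eps(e)$ be a number given by Lemma \ref{omega}.

Fix $(\eps_*,e)$, write $s=s_{\eps_*}(e)$, and let $\eta>0$ be small. Define
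$$
\sigma^\pm(e')=s\pm2R_0\sqrt{|e'-e|^2+\eta^2},
$$
and let $\eta',T'$ be given by Lemma \ref{stab} for these two functions. We use Lemma \ref{omega}, \eqref{refl2} and \eqref{d} where $|x|\geq\rho_{\eps_*}(t_j)/2$, and \eqref{trap2} elsewhere. They give a time $T=t_j\geq T'$ such that
$$
\pm\big[u_\eps(\cdot,T)-V_\eps(\rho_\eps(T)-d_{\sigma^\pm})\big]\leq\eta'/2\quad\text{in }\R^n,\qquad\text{for }\eps=\eps_* .
$$
At this fixed time all terms are continuous in $\eps$, uniformly in $x$, by Theorem \ref{cauchy} and Lemmas \ref{fronts} and \ref{dep}. So the same inequalities hold with $\eta'$ for $\eps$ in a neighborhood $E_\eta$ of $\eps_*$. We apply Lemma \ref{stab} and \eqref{d}, and note that $|\sigma^\pm(e')-s|\leq3R_0\eta$ when $|e'-e|\leq\eta$. We find $T_\eta$ such that
\begin{equation}\label{fin}
\big|u_\eps(re',t)-V_\eps(\rho_\eps(t)+s-r)\big|\leq C\eta\qquad\text{for }\eps\in E_\eta,\ |e'-e|\leq\eta,\ r\geq0,\ t\geq T_\eta ,
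\end{equation}
with $C$ independent of $\eta$. This is obtained first for $\eps>0$. If $0\in E_\eta$, it follows for $\eps=0$ by passing to the limit.

For such $(\eps,e')$, evaluate \eqref{fin} along the times which define $s_\eps(e')$. We get
$$
\|V_\eps(\cdot+s_\eps(e'))-V_\eps(\cdot+s)\|_\infty\leq C\eta ,
$$
and hence $|s_\eps(e')-s|\leq C\eta$ by \eqref{Xconv}. So $s_\eps(e)$ is continuous, and in \eqref{fin} we may replace $s$ by $s_\eps(e')$. Covering a compact subset of $\mathcal P\times\Sp$ by finitely many such neighborhoods gives the uniform convergence. Finally, \eqref{refl2} yields $|s_\eps(e)-s_\eps(e')|\leq2R_0|e-e'|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clock}]
We have $0\in\mathcal P$. Let $\kappa_\eps=(n-1)D_\eps/c_\eps$ and $\hat\rho_\eps(t)=c_\eps t-\kappa_\eps\log(1+t/t_*)$, where $t_*$ is so large that $\hat\rho_\eps'\geq c_0/2$ for small $\eps$. Put $\tau_\eps=\hat\rho_\eps^{-1}\circ\hat\rho_0$. Since $|\hat\rho_\eps(t)-\hat\rho_0(t)|\leq o(1)\,t$ as $\eps\to0$, the first limit holds. Moreover,
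$$
\rho_\eps(\tau_\eps(t))-\rho_0(t)=(\kappa_0-\kappa_\eps)\log t_*+O(1/t).
$$
The second limit now follows from Theorem \ref{main} for large times, and from Theorem \ref{cauchy} on bounded time intervals.
\end{proof}

\section{Final remarks}

\begin{remark}
\emph{(The Fisher reaction.)} For $f(v)=v(1-v)$ we have $v_+=3/4$, $c_0=3/16$ and $c_0v-F(v)=\frac v3(v-\frac34)^2$. Hence $D_0=3/256$ and
$$
\rho_0(t)=\frac3{16}\,t-\frac{n-1}{16}\log t .
$$
Theorem \ref{main} applies to every nonzero compactly supported $\varphi\in\mathcal K$, at least for $0\leq\eps<9/1024$.
\end{remark}

\begin{remark}
\emph{(The change of clock is necessary.)} Since $P<1$ in \eqref{yode}, we have $c_\eps>c_0$ for $\eps>0$. By Theorem \ref{spread}, $\sup_{x,t}|u_\eps-u_0|=1$ whenever $u_\eps$ invades from a compactly supported datum.
\end{remark}

\begin{remark}
\emph{(What is not covered.)} In case (A) with $f'(0)>0$, the front may be pulled, that is, $c_\eps^2=4\eps f'(0)$. This requires $\eps\geq c_0^2/(4f'(0))$. In that range, and for reactions violating (G), Theorems \ref{cauchy} and \ref{spread} hold, but we do not determine the correction to the position $c_\eps t$.
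\end{remark}

\section{Conclusion}

The positive limit speed found in \cite{Gar} belongs to the full dynamics of \eqref{BI}, in every dimension. As $\eps\to0^+$, Born-Infeld diffusion turns into transport along segments of slope $1$. The mass produced on a ramp of height $v$ then advances the ramp at speed $F(v)/v$, and invading solutions select the fastest ramp. The mean flux $D_0$ on this ramp acts as a diffusivity and produces the logarithmic delay.

\end{document}
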